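# Action Minimizing Paths of the $n$-body Problem: From Newton's Law to General Attractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n$ bodies in $\mathbb R^d$, $d\ge2$, attract each other with forces $m_im_jF(r_{ij})$. We show that the absence of collisions along action minimizers with fixed ends is governed by the condition $\int_0 F(r)\,dr/r=\infty$. This condition is always necessary. For every attraction, it excludes the collisions of at most $d$ bodies, which settles the spatial three-body problem. It excludes all collisions if the potential is asymptotically homogeneous along a single sequence of scales, or if $r^dF(r)$ is nondecreasing near $0$. In particular it is necessary and sufficient, for any number of bodies, among all potentials which grow more slowly than every power, however irregular they are.

## 0. Introduction

A path which minimizes the Newtonian action between two configurations has no collision, except possibly at its ends. This theorem rests on an averaging idea of Marchal [Ma] and was given a complete proof by Chenciner [C]. We ask here which property of the force is responsible for it.

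Ferrario and Terracini [FT] extended the theorem to the potentials $r^{-\alpha}$, $\alpha>0$. Barutello, Ferrario and Terracini [BFT] treated potentials which, together with their gradient, are asymptotically homogeneous or logarithmic. Castelli and Terracini [CT] treated a class of very weak singularities in the one-center problem. Recently, Assouline and Mazzucchelli [AM] proved a uniform version for free-time minimizers when $d\ge3$, for a class of superharmonic pair potentials growing faster than the logarithm. Chen and Yu [CY] treated the Newtonian restricted problem. In the other direction, Montgomery [Mo] describes homogeneous potentials, not of pair type, for which the theorem fails, and suggests trying to dispense with homogeneity.

We give a criterion which is necessary for every law of attraction. It is sufficient for every law when $n\le d$, and for a very large class of laws when $n$ is arbitrary. The potential need not even be unbounded. The main difficulty is that, for a potential which is merely monotone, Sundman's estimates are unavailable and Marchal's average has no pointwise sign. We use instead two deformations which decrease *no mutual distance at any instant*, and we estimate their kinetic cost. We never need to know that collisions are isolated.

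**Notations.** Let $E=\mathbb R^d$, $d\ge 2$, and let $m_1,\dots,m_n>0$. For $x\in E^n$ we write $x_{ij}=x_i-x_j$ and $\|x\|^2=x\cdot x=\sum m_i|x_i|^2$. An *attraction* is a $C^2$ function $f$ on $]0,\infty[$ such that $F=-f'\ge0$ and $f(r)=o(r^2)$ at infinity. We set $f(0)=\lim_{r\to0}f(r)$ and, adding a constant, we suppose $0<f(0)\le\infty$. The potential and the action are
$$U(x)=\sum_{i<j}m_im_jf(|x_{ij}|),\qquad \mathcal A(x)=\int_0^T\Big(\tfrac12\|\dot x\|^2+U(x)\Big)dt .$$
A *local minimizer* is an $H^1$ path of finite action which minimizes $\mathcal A$ among the $H^1$-close paths with the same ends.

**Remark.** Any configuration $X$ can be *spread*. Rank the bodies by their first coordinate and put $\xi_i=\operatorname{rank}(i)\,e_1$. Then
$$|X_{ij}+s\xi_{ij}|\ge\max(|X_{ij}|,s)\qquad(s\ge0).\tag{1}$$

## 1. The fixed-ends problem

**Question.** *For which attractions are all the minimizers of the fixed-ends problem free of collisions on $]0,T[$?*

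The action is coercive and weakly lower semicontinuous, so a minimizer exists as soon as one path has finite action. This is the case when the ends are collision-free. By (1), it is the case for arbitrary ends when $\sqrt f$ is integrable at $0$.

Call $g$ a *tangent* of $f$ if there is a sequence $\rho_k\to0$ such that $f(\rho_kr)/f(\rho_k)\to g(r)$ for all $r>0$. We say that $f$ is *tame* if **at least one** of its tangents has one of the forms
$$g(r)=r^{-\alpha}\ \ (\alpha\ge0),\qquad\quad g(r)=G(r^{1-d})\ \ (G\text{ positive and concave on }]0,\infty[).$$

**Theorem.** *Let $f$ be any attraction, and let $n\ge2$, $d\ge2$ and the masses be arbitrary. Consider the condition*
$$\int_0^1\frac{F(r)}{r}\,dr=\infty .\tag{M}$$

*(a) If* (M) *fails, there are collision-free ends and a time $T$ for which every minimizer has a collision.*

*(b) If* (M) *holds, then along a local minimizer no point is ever occupied by exactly $p$ bodies, $2\le p\le d$, at a time in $]0,T[$.*

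*(c) If* (M) *holds and $f$ is tame, every local minimizer is collision-free on $]0,T[$, hence a true solution there.*

*Thus, if $n\le d$ or if $f$ is tame, Marchal's theorem holds if and only if* (M) *does.*

Tameness is a weak requirement. To see this, note first that
$$\text{if }1\text{ is not a tangent, there is }\Lambda>1\text{ with }f(r/\Lambda)\ge2f(r)\text{ for all small }r.\tag{2}$$
Indeed, otherwise there are $r_k\to0$ with $f(k^{-2k}r_k)<2f(r_k)$. Split $[k^{-2k}r_k,r_k]$ into $k$ intervals of the form $[\rho/k,k\rho]$. On one of them $f$ varies by a factor at most $2^{1/k}$, and this yields the tangent $1$.

The following attractions are therefore tame.

1. Those with $\liminf_{r\to0}\log f(r)/\log(1/r)=0$, by (2). This includes all bounded attractions and all those which grow more slowly than every power.
2. Those which are regularly varying at $0$, with no asymptotic condition on the force.
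3. Those for which $r^dF(r)$ is nondecreasing near $0$. Here $f=G(r^{1-d})$ with $G$ positive, nondecreasing and concave near infinity. As $a\to\infty$, the functions $G(au)/G(a)$ lie between $\min(1,u)-o(1)$ and $\max(1,u)+o(1)$, so a subsequence has a positive concave limit.

The third class contains the superharmonic attractions. In $\mathbb R^3$ its definition is the classical stability condition for circular orbits, and it contains for instance $r^{-1}(2+\sin\log r)$.

For a force equal to $r^{-1-\alpha}$ near $0$, Marchal's theorem thus holds exactly when $\alpha\ge-1$. It holds for $F=1/\log(1/r)$, which vanishes at collision, and fails for $F=1/\log^2(1/r)$.

Paragraph 2 explains condition (M) on a model and proves (a). In paragraph 3 we first show that a colliding minimizer cannot be close to a uniform straight motion at arbitrarily small scales. This gives (2), after which a blow-up yields (c) and a second deformation yields (b).

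## 2. The straight line as a model

Suppose that $f$ is bounded and constant near infinity. Let a particle cross a fixed center along a line at unit speed. Translating the line sideways by $R$ lowers the action by $2\Gamma(R)$, where
$$\Gamma(R)=\int_0^\infty\Big[f(r)-f\big(\sqrt{r^2+R^2}\big)\Big]dr=\int_0^\infty F(\ell)\Big(\ell-\sqrt{(\ell^2-R^2)_+}\Big)d\ell .$$
Hence
$$\tfrac12R^2H(R)\le\Gamma(R)\le R^2H(R),\qquad H(R)=\int_0^\infty\min\Big(\frac{\ell}{R^2},\frac1\ell\Big)F(\ell)\,d\ell.\tag{3}$$
As $R$ decreases to $0$, $H(R)$ increases to $\int_0^\infty F(\ell)\,d\ell/\ell$. Restoring the ends costs a multiple of $R^2$, and (M) says that the gain always exceeds this cost for small $R$.

**Proof of (a).** If (M) fails, $f(0)$ is finite. Let $X_i=ie_1$ and let $x$ be a minimizer from $-X$ to $X$ in a time $T\le1$. The constants below do not depend on $T$.

Comparison with the straight path, together with $f=o(r^2)$, gives $\int\|\dot x\|^2\le C/T$. So $x$ stays in a bounded set independent of $T$. Increasing $f$ at larger distances keeps $x$ minimizing, and we may suppose $f$ constant near infinity.

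Let $R$ be the largest distance of the vectors $x_{ij}(t)$ to the axis $\mathbb Re_1$, and suppose $R>0$. Let $y$ be a minimizer, with the same ends, of the action $\mathcal A_R$ of the *collinear* problem with the $C^2$ pair potential $f_R(z)=f(\sqrt{z^2+R^2})$. Projecting $x$ on the axis gives
$$\mathcal A(x)\ge\mathcal A_R(y)+cR^2/T .$$
Comparison of $y$ with the straight path gives $\int\|\dot y-2X/T\|^2\le CT$, so $\|\dot y-2X/T\|\le C$ at some instant. On any interval where $\dot y_{ij}\ge1$ for all $i>j$, we have $\int|f_R'(y_{ij})|\,dt\le2(f(0)-f(\infty))$. By the equations of motion, $\dot y$ varies there by at most a constant independent of $R$. For small $T$, continuity then gives $\dot y_{ij}\ge1$ on all of $[0,T]$.

By (3), it follows that $\mathcal A(y)-\mathcal A_R(y)\le C\,\Gamma(R)\le CR^2$. For small $T$ this gives $\mathcal A(y)<\mathcal A(x)$, which is absurd. So $R=0$: each $x_{ij}$ stays on the axis and changes sign, hence vanishes. ∎

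## 3. Proof of the theorem

We now assume (M), and suppose that a local minimizer $x$ has a collision at an interior instant, which we take as $t=0$. Let $1,\dots,p$ be all the bodies present at one collision point. The positive constants $c,C$ may depend on $x$, $f$ and the masses, but not on the scale under consideration.

### 3.1 Reduction to one cluster

Let $x_G(t)$ be the center of mass of the $p$ bodies and let $q_i=x_i-x_G$, so that $q(0)=0$. From now on $U$ and $\|\cdot\|$ refer to these $p$ bodies. For $y\in E^p$ with center of mass $y_G$, put
$$V(t,y)=\sum_{i\le p<j}m_im_j\Big[f\big(|x_G(t)+y_i-y_G-x_j(t)|\big)-f\big(|x_G(t)-x_j(t)|\big)\Big].$$
For $|t|\le T_0$ small and $y$ in a small ball $B$ centered at $0$, the second derivatives of $V$ in $y$ are bounded. Since $\sum m_i(y_i-y_G)=0$, we also have $\|\nabla V\|\le C\|y\|$ and $|V|\le C\|y\|^2$.

If $T_0$ is small, $q$ stays in $\frac12B$ and minimizes
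$$\int_{-T_0}^{T_0}\Big(\tfrac12\|\dot y\|^2+U(y)+V(t,y)\Big)dt$$
among *all* paths in $B$ with the same ends. Indeed, a better path $y$ would have small $\int\|\dot y\|^2$. Replacing $x_i$ by $x_G+y_i-y_G$ for $i\le p$ would then lower $\mathcal A$ by an $H^1$-small change.

Only small distances now occur in $U$. We may therefore suppose that, in $U$, we have $f\ge1$ and $f$ constant on $[1,\infty[$. This changes neither (M) nor the tangents. We shall decrease $T_0$ finitely many times.

**Lemma 1.** *Almost everywhere on $[-T_0,T_0]$, one has $cU(q)\le\|\dot q\|^2\le CU(q)$.*

**Proof.** We vary the parametrization, as in [C], where the idea is credited to Montgomery and Venturelli. The variations $q(t+\lambda\varphi(t))$ show that $\mathcal E=\frac12\|\dot q\|^2-U(q)$ satisfies $\dot{\mathcal E}=\nabla V\cdot\dot q$ in the sense of distributions. So $\mathcal E$ is continuous, and the lemma follows if $f(0)=\infty$.

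If $f(0)<\infty$, then $\|\dot q\|^2=2(\mathcal E+U(q))$ is continuous, and we need only show that it does not vanish at $0$. If it did, the inequality $U(q)\le U(0)$ would give
$$\tfrac12\|\dot q(t)\|^2\le\mathcal E(t)-\mathcal E(0)\le Ct^2\sup_{|s|\le|t|}\|\dot q(s)\|^2 ,$$
so that $q=0$ near $t=0$. Move one body by $R$ times a fixed plateau function supported there. Minimality gives $f(0)-f(R)\le CR^2$. Hence $\int_{R/2}^RF(r)\,dr/r\le CR$ for small $R$, which contradicts (M). ∎

For $0<\tau\le T_0$ and $R>0$, put
$$M(\tau)^2=\frac1{2\tau}\int_{-\tau}^{\tau}\|\dot q\|^2dt,\qquad w(\tau)=\frac{q(\tau)-q(-\tau)}{2\tau},\qquad \phi(R)=\int_0^R\sqrt{f(r)}\,dr .$$
By Lemma 1, $M\ge c$. Let $D=\max_{|t|\le\tau}|q_{12}(t)|$. The same lemma gives $f(D)\le CM^2$ and $\phi(D)\le\int_{-\tau}^\tau\sqrt{f(|q_{12}|)}\,|\dot q_{12}|\,dt\le C\tau M^2$. As $\phi(R)\le\phi(D)+R\sqrt{f(D)}$, we obtain
$$\phi(R)\le CM(\tau)\big(R+\tau M(\tau)\big)\qquad\text{for all }R>0.\tag{4}$$

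### 3.2 The distance to a straight motion

We measure the attraction outside and inside a radius $R$ by the continuous functions
$$h(R)=1+\int_R^\infty\frac{F(r)}r\,dr,\qquad \psi(R)=\int_0^R\sqrt{f(r)-f(R)}\,dr .$$
Let $R(\tau)$ be the smallest $R>0$ such that
$$\tau^2h(R)\le R\qquad\text{and}\qquad\tau\psi(R)\le R^2,\tag{5}$$
and let $\kappa(\tau)=R(\tau)/\tau$. The function $R(\tau)$ is nondecreasing and tends to $0$ with $\tau$. We suppose $R(T_0)\le1$. At $R=R(\tau)$ one of the inequalities (5) is an equality, so
$$\kappa^2=\max\big(Rh(R),\ \psi(R)^2/R^2\big).\tag{6}$$
Moreover,
$$\kappa(t)\le CM(\tau)\qquad(\tau\le t\le T_0).\tag{7}$$
This is clear if $R=R(t)\le\tau M(\tau)$. Otherwise it follows from (4) and (6), because $\psi\le\phi$ and $Rh(R)\le2f(R)\le2\phi(R)^2/R^2$.

**Proposition 2.** $\displaystyle\int_{-\tau}^\tau\|\dot q-w(\tau)\|^2dt\le C\tau\kappa(\tau)^2$.

**Proof.** Call this integral $S$, and write $w,R$ for $w(\tau),R(\tau)$. On $[-\tau,\tau]$ we have $\|q(t)-tw\|\le\sqrt{\tau S}$. The chord joining $q(-\tau)$ to $q(\tau)$ is $b+tw$, with $\|b\|\le\sqrt{\tau S}$. We push it away from collisions, in the spirit of Maderna's estimate [Md].

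Choose unit vectors $\nu_{ij}\perp w_{ij}$. The slabs $|\langle e,\nu_{ij}\rangle|<1$ cannot cover a ball of large radius $C(p,d)$, so there is a vector $e$ outside all of them with $|e|\le C$. Let $\xi_i=ie$ and $y(t)=b+tw+s(t)\xi$. Then $|y_{ij}|\ge|\lambda_{ij}(s)|$, where $\lambda_{ij}(s)=\langle b_{ij}+s\xi_{ij},\nu_{ij}\rangle$ is affine with slope at least $1$ in absolute value.

Write $f=f^{\rm in}+f^{\rm out}$ with $f^{\rm in}=(f-f(R))_+$, and put
$$W(s)=\sum_{i<j} m_im_jf^{\rm in}(|\lambda_{ij}(s)|).$$
Then $\int_{\mathbb R}\sqrt W\,ds\le C\psi(R)$, and $W$ vanishes outside a set of measure at most $p(p-1)R$. Pick $s_1\in\,]0,p^2R]$ with $W(s_1)=0$. Let $s(t)$ rise from $s(-\tau)=0$ to $s_1$ according to $dt=ds/\sqrt{W(s)+s_1^2/\tau^2}$, which takes a time at most $\tau$. Keep it constant until $t=0$, and extend it as an even function. By (5),
$$\int_{-\tau}^\tau\big(\dot s^2+W(s)\big)dt\le4\int_0^{s_1}\sqrt{W+s_1^2/\tau^2}\,ds\le CR^2/\tau .$$

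We turn to $f^{\rm out}(r)=f(\infty)+\int_R^\infty F(\ell)\mathbf 1_{r<\ell}\,d\ell$. Both $q_{ij}(t)$ and $y_{ij}(t)$ lie within $D=C(R+\sqrt{\tau S})$ of $tw_{ij}$. So the instants at which $|y_{ij}|<\ell\le|q_{ij}|$ satisfy $\big||tw_{ij}|-\ell\big|\le D$. They form a set of measure at most $8\tau D/\ell$. This is obvious if $\ell\le2D$; if $\ell>2D$, the set is empty unless $|w_{ij}|\ge\ell/2\tau$. Hence
$$\int_{-\tau}^\tau\big[f^{\rm out}(|y_{ij}|)-f^{\rm out}(|q_{ij}|)\big]dt\le8\tau Dh(R).$$
The integral of $V$ changes by at most $C\tau D\le C\tau Dh(R)$. Finally,
$$\int\|\dot q\|^2=2\tau\|w\|^2+S,\qquad \int\|\dot y\|^2=2\tau\|w\|^2+\|\xi\|^2\int\dot s^2 .$$
Since $\tau h(R)\le R/\tau$, minimality gives $\tau S\le C(R^2+R\sqrt{\tau S})$. Thus $\tau S\le CR^2$. ∎

With $w,R,\kappa,M$ evaluated at $\tau$, the proposition implies
$$\sup_{|t|\le\tau}\|q(t)-tw\|\le CR,\qquad\|w-w(\tau/2)\|\le C\kappa,\qquad\|w\|\le M\le\|w\|+C\kappa,\tag{8}$$
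$$\int_{\tau/2\le|t|\le\tau}\Big\|\frac d{dt}\frac{q(t)}t\Big\|^2dt\le C\frac{\kappa^2}\tau .\tag{9}$$

### 3.3 Elimination of almost straight collisions

Call *dyadic* the times $2^{-j}T_0$, $j\ge0$. For dyadic $\tau$, let $\Sigma(\tau)$ be the sum of $\kappa(t)^2/t$ over the dyadic $t\ge\tau$. Note that $\Sigma\ge c$.

**3.3.1 A deformation which decreases no distance.** If $\Omega$ is a skew-symmetric map of $E$, replacing a straight collision $tu$ by $tu+\varepsilon\Omega u$ decreases no mutual distance. The next lemma adapts this to $q$.

**Lemma 3.** *Let $\tau$ be dyadic, with $\tau$ and $\rho>0$ small. Let $u\in E^p$, let $\Omega$ be skew-symmetric of norm at most $1$, and let $v\ge4\rho/\tau$. Suppose that*

* *$|q_i(t)-tu_i|\le\rho/2$ for all $i$ and all $|t|\le\tau$;*
* *for each pair, either $u_{ij}=0$ or $|\Omega u_{ij}|\ge v$.*

*Take a pair with $u_{ij}\ne0$ and a time $t_1\in[\tau,T_0/2]$ such that $|\Omega q_{ij}(t)|\ge vt/2$ on $]\tau,t_1]$. Then*
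$$\int_0^{t_1}\Big[f(|q_{ij}|)-f\big(\sqrt{|q_{ij}|^2+\rho^2}\big)\Big]dt\le C\,\frac{\rho^2}{v^2}\Big(\frac{\rho^2}{\tau^3}+\Sigma(\tau)\Big).\tag{10}$$

**Proof.** Let $\chi(t)$ be $0$ for $|t|\le\tau/2$, be $1$ for $|t|\ge\tau$, and be affine in between. Put
$$b=u+\chi\cdot\Big(\frac qt-u\Big),\qquad \xi_i=\min\Big(1,\,2-\frac{2|t|}{T_0}\Big)\,\Omega b_i,\qquad\varepsilon=\frac{8\rho}v .$$
We claim that, for every pair, every $t$ and both signs,
$$|q_{ij}\pm\varepsilon\xi_{ij}|^2\ge|q_{ij}|^2+\tfrac12\varepsilon^2|\xi_{ij}|^2.\tag{11}$$
If $|t|\ge\tau$ or $u_{ij}=0$, then $b_{ij}$ is a multiple of $q_{ij}$, so $\xi_{ij}\perp q_{ij}$. In the remaining case $|b_{ij}-u_{ij}|\le2\rho/\tau\le v/2$, so $|\xi_{ij}|\ge v/2$ and $\varepsilon|\xi_{ij}|\ge4\rho$. Therefore
$$|\langle q_{ij},\xi_{ij}\rangle|=|\langle q_{ij}-tb_{ij},\Omega b_{ij}\rangle|\le\rho|\xi_{ij}|\le\tfrac14\varepsilon|\xi_{ij}|^2 .$$
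This proves (11). For the chosen pair, the last term of (11) is at least $\rho^2$ on $[0,t_1]$.

Since $\varepsilon\le2\tau$ and $\|q(t)\|\le C\sqrt{|t|}$, we have $\|\varepsilon\xi\|\le C(\rho+\sqrt\tau)$. So both paths $q\pm\varepsilon\xi$ lie in $B$. Add the two inequalities expressing the minimality of $q$. The first order terms of the kinetic energy and of $V$ cancel. By (11) and Poincaré's inequality, the left side of (10) is at most $C\varepsilon^2\int\|\dot\xi\|^2$. By (9), $\int\|\dot\xi\|^2\le C(\rho^2/\tau^3+\Sigma(\tau))$. ∎

For any $u$ we can choose $\Omega$ so that $|\Omega u_{ij}|\ge c(p,d)|u_{ij}|$ for all pairs. Take a unit vector $e$ with $|\langle e,u_{ij}\rangle|\ge c|u_{ij}|$, as in 3.2, and a unit vector $e'\perp e$. Then set $\Omega z=\langle z,e\rangle e'-\langle z,e'\rangle e$. We always make this choice, and we take $v=\min\{|\Omega u_{ij}|:u_{ij}\ne0\}$.

**3.3.2 The choice of the scale.**

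**Proposition 4.** *One has $M(\tau)\le C\kappa(\tau)$ for all $\tau\le T_0$. Hence, by* (7),
$$M(t)\le CM(\tau)\qquad(\tau\le t\le T_0).\tag{12}$$

**Proof.** Until the last step, $\kappa$, $R$ and $w$ are evaluated only at dyadic times.

*(i) The ratio $\kappa(t)/t^{1/4}$ does not tend to $0$.* Suppose it does. By (8), $w(\tau)$ and $q(t)/t$ converge to some $u$, and $M\to\|u\|$. So $u\ne0$, and since its center of mass is $0$, some $u_{ij}$ is nonzero. By Lemma 1, $f$ is bounded and $q$ is Lipschitz.

There are arbitrarily small $\tau$ such that $\kappa(t)\le\kappa(\tau)(t/\tau)^{1/4}$ for all $t\le\tau$. For these, $\|w(\tau)-u\|\le C\kappa(\tau)$. So Lemma 3 applies with $v$ and $t_1$ fixed, and with $\rho$ a large constant times $R=R(\tau)$. As $q$ is Lipschitz and $q_{ij}(t_1)\ne0$, the left side of (10) is at least
$$c\int_0^{|q_{ij}(t_1)|}\Big[f(r)-f\big(\sqrt{r^2+R^2}\big)\Big]dr\ge c\,\Gamma(R)-CR^2 .$$
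By (3), this gives $H(R(\tau))\le C\,\Sigma(\tau)$.

On the other hand, (M) says that $H(R)\to\infty$ as $R\to0$. For small $R$ we thus have $h(R)\le2H(R)$. We also have $\psi(R)^2\le R\int_0^R\ell F(\ell)\,d\ell\le R^3H(R)$ by Cauchy–Schwarz. So (6) gives, for small $t\ge\tau$,
$$\frac{\kappa(t)^2}t=\frac{\kappa(t)^3}{R(t)}\le2\kappa(t)H(R(t))\le2\kappa(t)H(R(\tau)).$$
The series $\sum\kappa(t)$ converges, so $\Sigma(\tau)=o(H(R(\tau)))$. This is a contradiction.

*(ii) If $N=\|w\|/\kappa$ is unbounded, there is a sequence of times $\tau\to0$ along which*
$$N(\tau)\to\infty,\qquad\kappa(t)\le C\kappa(\tau)(t/\tau)^{1/3}\quad\text{for all }t\ge\tau.\tag{13}$$
By (i), $\kappa(t)/t^{1/3}$ is unbounded. If $N(t)\to\infty$ as $t\to0$, it suffices to take the successive records of this ratio.

Otherwise, fix a large $K>\liminf N$. If $N(t)\ge K$, then (8) gives $\|w(t/2)\|\ge2^{-1/3}\|w(t)\|$. Since $\kappa(t/2)\le2\kappa(t)$, it follows that $N(t/2)\ge N(t)/3$. Choose $j$ with $2^j\ge K^3$, and then $\tau'$ with $N(\tau')\ge3^jK$. Let $\tau$ be the smallest time such that $N\ge K$ at all dyadic times of $[\tau,\tau']$. Then $K\le N(\tau)<3K$ and $\tau'/\tau\ge K^3$. For $\tau\le t\le\tau'$,
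$$\kappa(t)\le\|w(t)\|/K\le(t/\tau)^{1/3}\|w(\tau)\|/K\le3(t/\tau)^{1/3}\kappa(\tau).$$
For $t\ge\tau'$, (7) and (8) give $\kappa(t)\le CM(\tau)\le CK\kappa(\tau)\le C(t/\tau)^{1/3}\kappa(\tau)$. The constants do not depend on $K$, and letting $K\to\infty$ proves (13).

*(iii) No sequence satisfies* (13). Write $w,R,\kappa$ for the values at $\tau$. Constants may now depend on the sequence, but not on its terms. By (13), $\Sigma(\tau)\le C\kappa^2/\tau$.

After extraction, each ratio $|w_{ij}|/\kappa$ is bounded or tends to infinity. Boundedness is an equivalence relation on the bodies, and it has at least two classes because $N\to\infty$. Choose a representative in each class, and let $u_i$ be the component of $w$ for the representative of $i$. Then $\|u-w\|\le C\kappa$ and $v/\kappa\to\infty$. So Lemma 3 applies with $t_1=\tau$ and $\rho=LR$, for any large constant $L$.

We can choose $L$ so that
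$$\psi(\rho)\ge R\kappa/\sqrt2.\tag{14}$$
If $\psi(R)=R\kappa$, this holds because $\psi$ is nondecreasing. If not, (6) gives $h(R)=\kappa^2/R=R/\tau^2$. For $\lambda$ a power of $2$, (13) and (5) give
$$R(\lambda\tau)\le C\lambda^{4/3}R,\qquad h(R(\lambda\tau))\le C\lambda^{-2/3}h(R).$$
Hence $h(LR)\le h(R)/2$ for large $L$. Then $f(R)-f(\rho)\ge R\,(h(R)-h(\rho))\ge\kappa^2/2$, and (14) follows.

Let $z=q_{ij}$ for a pair realizing the minimum $v$, so that $v\le|u_{ij}|\le Cv$. The norm $|z|$ first reaches $\rho$ at a positive time $t_2\le2\rho/v\le\tau$. By Proposition 2, $\int_0^{t_2}|\dot z|^2\le C(t_2v^2+\tau\kappa^2)\le CvR$. Cauchy–Schwarz and (10) now give
$$\frac{R^2\kappa^2}2\le\psi(\rho)^2\le\int_0^{t_2}|\dot z|^2dt\int_0^{t_2}\big(f(|z|)-f(\rho)\big)dt\le CvR\cdot\frac{R^2\kappa^2}{v^2\tau}.$$
This means $v\le C\kappa$, a contradiction.

*(iv)* So $N$ is bounded, and $M\le C\kappa$ at dyadic times by (8). If $\tau$ lies between the dyadic times $\tau'$ and $2\tau'$, then by (7)
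$$M(\tau)\le\sqrt2\,M(2\tau')\le C\kappa(2\tau')\le CM(\tau')\le C\kappa(\tau')\le C\kappa(\tau).\qquad∎$$

### 3.4 The blow-up

We adapt the technique of Terracini and Venturelli [V], [C], letting the path itself fix the unit of length. Given $\tau_k\to0$, put
$$M_k=M(\tau_k),\quad\rho_k=\tau_kM_k,\quad q^k(t)=q(\tau_kt)/\rho_k,\quad f_k(r)=f(\rho_kr)/M_k^2 .$$
Let $U_k$ and $\mathcal A_k$ be the potential and the action built from $f_k$. The rescaled external potential is $O(\tau_k^2\|y\|^2)$. So, on each subinterval of $[-1,1]$, $q^k$ minimizes $\mathcal A_k$ up to $o(1)$ among the paths with the same ends in any fixed bounded set. By Lemma 1 and (12),
$$cU_k(q^k)\le\|\dot q^k\|^2\le CU_k(q^k),\qquad\int_{-1}^1\|\dot q^k\|^2=2,\qquad\int_{-t}^t\|\dot q^k\|^2\ge ct\quad(0\le t\le1).\tag{15}$$

The function $\tau M(\tau)$ increases continuously from $0$, so the sequence $\rho_k$ may be prescribed. Suppose it defines a positive continuous tangent $g$. The mutual distances of $q^k$ are bounded by some $C_0$, so $f_k(C_0)$ is bounded by (15). As $f_k(C_0)/f_k(1)\to g(C_0)>0$, the numbers $f_k(1)$ are bounded too. After extraction, $f_k\to\lambda g$ for some $\lambda\ge0$. By monotonicity, the convergence is locally uniform on $]0,\infty[$.

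**Lemma 5.** *The function $\lambda g$ is not constant.*

**Proof.** Suppose it is. Then $U_k$ converges to a constant $U_0$, locally uniformly away from collisions. By monotonicity, $U_k(q^k)\ge U_0-o(1)$ uniformly.

By (15), there are intervals $I_k$, with $[-\frac12,\frac12]\subset I_k\subset[-1,1]$, at whose ends $U_k(q^k)\le C$. Let $w^k$ be the mean velocity of $q^k$ on $I_k$, so that $\|w^k\|^2\le2$. After extraction, the intervals and the end configurations converge, and the rankings used in (1) are fixed.

Spread each end configuration during a small time $\eta$. By (1), this costs an action at most $C\eta$ and makes all distances at least $\eta$. The collision set has codimension $d\ge2$. So the limits of the two spread configurations are joined by a collision-free broken line, obtained by moving the midpoint of the segment as little as we wish. Corrected by $o(1)$, this gives a competitor for $q^k$. Letting $k\to\infty$ and then $\eta\to0$, we get
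$$\mathcal A_k(q^k|_{I_k})\le|I_k|\big(\tfrac12\|w^k\|^2+U_0\big)+o(1).$$
Hence $\int_{I_k}\|\dot q^k-w^k\|^2\to0$.

For each fixed $\eta\le\frac12$ and large $k$, it follows that $M(\eta\tau_k)\le2M_k$. By (4), $\phi(\eta\rho_k)\le C\eta\rho_kM_k$. Now, for $\eta<\delta<L$,
$$\psi(\delta\rho_k)\le\phi(\eta\rho_k)+\delta\rho_k\sqrt{f(\eta\rho_k)-f(\delta\rho_k)},$$
$$\rho_kh(\delta\rho_k)\le\rho_k+\frac{f(\delta\rho_k)-f(L\rho_k)}\delta+\frac{f(L\rho_k)}L .$$
The two differences of values of $f$ are $o(M_k^2)$. Since $\eta$ and $L$ are arbitrary, we obtain $\tau_k\psi(\delta\rho_k)=o(\rho_k^2)$ and $\tau_k^2h(\delta\rho_k)=o(\rho_k)$.

So $R=\delta\rho_k$ satisfies (5) at $\tau=\tau_k$ for large $k$, and $\kappa(\tau_k)\le\delta M_k$. For small $\delta$ this contradicts Proposition 4. ∎

In particular $1$ is not a tangent of $f$. By (2),
$$f(r/\Lambda)\ge2f(r)\quad\text{for all small }r.\tag{16}$$

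### 3.5 Tame attractions: proof of (c)

Let $g$ be a tangent as in the definition of tameness. By Lemma 5 and (16), we have $\lambda>0$ and $g(r/\Lambda)\ge2g(r)$, so $g(0)=\infty$. Let $\bar U$ and $\bar{\mathcal A}$ be built from $\lambda g$.

After extraction, $q^k$ converges uniformly and weakly in $H^1$ to a path $\bar q$ with $\bar q(0)=0$. By Fatou's lemma, $\bar q$ has finite action, so it is collision-free almost everywhere. Restrict it to an interval $I$, with $0$ in its interior, at whose ends it is collision-free. Any collision-free path $y$ with the same ends becomes a competitor for $q^k$ after an affine correction which tends to $0$. By lower semicontinuity,
$$\bar{\mathcal A}(\bar q)\le\bar{\mathcal A}(y)\quad\text{for every collision-free }y\text{ with the same ends.}\tag{17}$$

**(i) The case $g=r^{-\alpha}$.** Here $\alpha>0$. Also $\alpha<2$, because $\int|\bar q_{12}|^{-\alpha/2}|\dot{\bar q}_{12}|$ is finite. We use the theorem of [FT]: *for $0<\alpha<2$ and $d\ge2$, a fixed-ends minimizer for the pair potential $r^{-\alpha}$ has no interior collision.* Taking such a minimizer for $y$ in (17) shows that $\bar q$ is a minimizer too. As $\bar q(0)=0$, this contradicts the same theorem.

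**(ii) The case $g=G(r^{1-d})$.** We use Marchal's averaging directly on the path, as in [AM]. We replace the uniform measure on a sphere by the Poisson probability measure
$$dP_R(s)=c_dR\,(R^2+|s|^2)^{-(d+1)/2}ds,\qquad s\in E.$$
The function $(|z|^2+R^2)^{(1-d)/2}$ is positive and harmonic in the half-space $R>0$ of $\mathbb R^{d+1}$. It therefore dominates the Poisson integral of its boundary values. Since $G$ is concave and nondecreasing, Jensen's inequality gives
$$\int g(|z+s|)\,dP_R(s)\le g\big(\sqrt{|z|^2+R^2}\big).$$

Fix a Lipschitz function $\theta$ on $I$ which is zero at the ends, positive inside and equal to $1$ near $0$. For a path $y$ with the same ends as $\bar q$, put $y^s_i=y_i+i\theta s$. The vector $(i-j)\theta s$ has law $P_{|i-j|\theta R}$, so
$$\int g(|y^s_{ij}|)\,dP_R(s)\le g\big(\sqrt{|y_{ij}|^2+\theta^2R^2}\big).\tag{18}$$
For almost every $s$ the path $y^s$ is collision-free, because the locally rectifiable curves $y_{ij}/((j-i)\theta)$ have measure zero.

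As $R\to0$, $P_R(|s|\le\sqrt R)\to1$. So (18) provides collision-free paths $y^s$ of action at most $\bar{\mathcal A}(y)+o(1)$. By (17), $\bar q$ is therefore a minimizer among all paths. As in Lemma 1 its energy is constant, and $\|\dot{\bar q}\|^2\le C\bar U(\bar q)$ near $t=0$.

Let $\Delta(s)=\int_I(\bar U(\bar q)-\bar U(\bar q^s))\,dt$. Minimality and the positivity of $\bar U$ give $\Delta(s)+\Delta(-s)\le C\min(|s|^2,1)$. Hence $\int\Delta\,dP_R\le CR$.

For small $R$, let $t_R$ be the first positive time at which a mutual distance of $\bar q$ reaches $R/\Lambda$. It tends to $0$ with $R$. By (18), averaging increases the potential at no instant, and at least halves it on $[0,t_R]$. Thus
$$CR\ge\int_0^{t_R}\bar U(\bar q)\,dt\ge c\int_0^{t_R}\sqrt{\bar U(\bar q)}\,\|\dot{\bar q}\|\,dt\ge cR\sqrt{g(R)} .$$
This is impossible for small $R$. ∎

### 3.6 Clusters of at most $d$ bodies: proof of (b)

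Now $f$ is arbitrary and $p\le d$. Take any sequence $\tau_k\to0$. Both (15) and (16) remain available. Each configuration $q^k(t)$ has its center of mass at $0$, hence lies in a linear hyperplane of $E$. Let $E_\pm$ be hyperplanes containing $q^k(\pm1)$.

**3.6.1 Reduction to two hyperplanes.** *Each half of $q^k$ can be replaced by a path in $E_\pm$ which has the same ends, is congruent to $q^k(t)$ under $O(d)$ at each instant, and has no larger kinetic action.*

To see this, let $X$ and $X'$ be configurations lying in two distinct hyperplanes. Their components orthogonal to the intersection are $a_ie$ and $a_i'e'$, with $e,e'$ unit vectors. Replace $e'$ by $\pm e$, with the sign of $\sum m_ia_ia_i'$. This rotates $X'$ into the first hyperplane without increasing $\|X-X'\|$. Apply this step by step along a subdivision, starting from $t=\pm1$ and rotating the rest of the half-path at each step. Interpolate linearly and take a weak limit as the mesh tends to $0$.

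The resulting path still minimizes $\mathcal A_k$ up to $o(1)$. Identify with $\mathbb C$ a plane containing the normals to $E_+$ and $E_-$. We can do so in such a way that the components of the path in this plane, at the times $s$ and $-s$, are
$$e^{\mathrm i\gamma}z_+(s)\quad\text{and}\quad z_-(s),\qquad 0\le\gamma\le\pi/2,\quad z_\pm:[0,1]\to\mathbb R^p,\quad z_\pm(0)=0 .$$

**3.6.2 A second deformation which decreases no distance.** Let $\zeta\in\mathbb R^p$, let $0<s_0\le\frac12$, and let $a_\pm$ be real numbers with $a_+-a_-=\gamma$. Put $\theta(s)=\min(1,2-2s)$ and $\beta(s)=(1-s/s_0)_+$. Replace the two components by
$$e^{\mathrm i(\gamma-a_+\beta)}(z_++\mathrm i\theta\zeta)\quad\text{and}\quad e^{-\mathrm ia_-\beta}(z_-+\mathrm i\theta\zeta).$$
They agree at $s=0$, and the ends are unchanged. Each squared mutual distance increases by $\theta^2\zeta_{ij}^2$. The integral of the squared speed changes by
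$$Q=4\|\zeta\|^2+\frac{J}{s_0},\qquad J=\sum_\pm\Big[-2a_\pm\,\zeta\cdot z_\pm(s_0)+a_\pm^2\Big(\|\zeta\|^2+\frac1{s_0}\int_0^{s_0}\|z_\pm\|^2\Big)\Big].$$

After extraction, $\gamma$ converges as $k\to\infty$, and $z_\pm$ converge uniformly to $H^1$ paths. From now on $\gamma$ and $z_\pm$ denote the limits. The expression $Q$ is continuous in these data. For any choice of the parameters (with $a_+$ corrected by $o(1)$ at step $k$), minimality therefore gives
$$\tfrac12Q\ \ge\ \limsup_{k\to\infty}\Big(\text{decrease of }\int U_k\,dt\Big)\ \ge\ 0.\tag{19}$$

*(i) Suppose that $\gamma>0$ and that $(z_+,z_-)$ vanishes identically on no interval $[0,s_0]$.* An $H^1$ path starting at $0$ is $o(\sqrt s)$. So there are arbitrarily small $s_0$ such that, with $Z_\pm=z_\pm(s_0)$,
$$\sigma^2:=\|Z_+\|^2+\|Z_-\|^2>0,\qquad\|z_+(s)\|^2+\|z_-(s)\|^2\le\sigma^2s/s_0\quad\text{on }[0,s_0].$$
The two mean values in $J$ then add up to at most $\sigma^2/2$.

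If $\gamma<1$, suppose by symmetry that $\|Z_+\|^2\ge\sigma^2/2$. Take $a_+=\gamma$, $a_-=0$ and $\zeta=Z_+/\gamma$. This gives $J\le-(1-\gamma^2)\sigma^2/2$.

If $\gamma\ge1$, take $a_\pm=\pm\gamma/2$ and $\zeta=(Z_+-Z_-)/\gamma$. This gives
$$J\le-\tfrac12\|Z_+-Z_-\|^2+\tfrac18\gamma^2\sigma^2 .$$
The same path is also described by $(\gamma-\pi,-z_+,z_-)$, and the corresponding choice gives
$$J\le-\tfrac12\|Z_++Z_-\|^2+\tfrac18(\pi-\gamma)^2\sigma^2 .$$
On $[1,\pi/2]$ we have $\gamma^2+(\pi-\gamma)^2<6$. So the two bounds add up to less than $-\sigma^2/4$, and one of them is less than $-\sigma^2/8$.

In both cases $Q\le C\sigma^2-c\sigma^2/s_0$. This is negative for small $s_0$, contrary to (19).

*(ii) Suppose that $\gamma=0$, or that $z_\pm=0$ on some $[0,s_0]$.* Fix such an $s_0$ (any one if $\gamma=0$). Take $a_+=\gamma$, $a_-=0$ and $\zeta_j=j\delta$, with $0<\delta<1$. Then $Q\le C\delta^2$.

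Let $t_k\le\frac12$ be maximal such that all the mutual distances of $q^k$ are at most $\delta/\Lambda$ on $[-t_k,t_k]$. On this interval the new distances are at least $\delta$. By (16), the potential is at least halved there for large $k$. By (15), the decrease of $\int U_k$ is thus at least $c\int_{-t_k}^{t_k}\|\dot q^k\|^2$.

This integral is at least $ct_k$ by (15). If $t_k<\frac12$, it is also at least $c\delta^2/t_k$ by Cauchy–Schwarz. In all cases it is at least $c\delta$. So (19) gives $c\delta\le C\delta^2$, which is false for small $\delta$. The theorem is proved. ∎

## 4. Periodic solutions

Venturelli's argument of shifting the fundamental domain (see [C]) carries over to general attractions.

**Corollary.** *Suppose that* (M) *holds, and that $f$ is tame or $n\le d$. Then an action minimizer among the loops satisfying $x(t+T/2)=-x(t)$ is collision-free. For equal masses, so is a minimizer among the choreographies, that is, the loops satisfying $x_{i+1}(t)=x_i(t+T/n)$ with indices modulo $n$.*

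**Proof.** Every instant lies in the interior of a fundamental domain, of length $T/2$ or $T/n$. A variation supported in this domain extends to a symmetric variation, and the change of action is multiplied by $2$ or by $n$. So the restriction to the domain is a fixed-ends minimizer, and the theorem applies. ∎

## 5. Open problems

We do not know whether (M) is sufficient for *every* attraction when $n>d$. By the theorem, a counterexample would need at least $d+1$ bodies at the same point. Its potential would satisfy (16), hence grow at least like a power, and yet be asymptotic to a power along no sequence of scales. An undecided example is the triple collision in the plane for $f=r^{-1}(2+\sin\log r)$. In space, this potential is covered for all $n$.

We have used a single law of attraction for all pairs, whereas [BFT] allows time dependence and [AM] allows a different law for each pair. The single law matters in 3.3, where the gain comes from one chosen pair while the cost is measured on all of them. It is natural to ask whether condition (M), imposed on each pair, suffices when the laws differ.
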